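\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Absolute continuity of the spectrum of periodically perforated media for all but countably many hole sizes}
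\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Laplacian and the system of anisotropic elasticity in the three dimensional space perforated by a periodic array of clamped or traction-free holes. The holes have arbitrary shape and no symmetry. We prove that the spectrum is purely absolutely continuous for all but countably many values of the hole size $\eta$. For every small $\eta$ there is no flat band below the energy $c\eta^{-2}$, and at energies of order $\eta^{-2}$ flat bands can accumulate only at a discrete set of rescaled energies. The results extend to inclusions with bounded measurable coefficients: apart from countably many sizes, all flat bands come from eigenfunctions supported in a single inclusion. The proof combines the large-period limit of fundamental solutions with complex quasi-momentum and a Rellich identity for analytic eigenvalue branches.

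\smallskip
\noindent{\bf Key words}: perforated domain, Lam\'e systems, absolutely continuous spectrum, flat bands, periodic fundamental solution, Rellich identity.

\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35P05, 35J57, 35B27, 74J05
\end{abstract}

\maketitle

%%%%%%%%
\section{Introduction}

This paper is concerned with the nature of the spectrum of a homogeneous medium from which a periodic array of holes has been removed. Let $\Lambda\subset\R^3$ be a lattice, let $T$ be a compact model hole, and let $\eta>0$ be its relative size. Time-harmonic waves solve
\begin{equation}\label{eq:model}
-\dv\big(A^0\se(u)\big)=Eu\qquad\text{in }\ \R^3\setminus\bigcup_{\gamma\in\Lambda}(\gamma+\eta T),
\end{equation}
with clamped or free boundary conditions on the holes. Here $\se(u)$ is the gradient of a scalar field or the strain of a displacement field, and $A^0$ is a constant positive tensor. The spectrum of \eqref{eq:model} is a union of Bloch bands, and it is purely absolutely continuous unless a band degenerates to a point. Such a \emph{flat band} is an eigenvalue of infinite multiplicity, and it corresponds to waves that do not propagate.

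Ruling out flat bands is a classical problem; see the survey \cite{Kuc16} and the book \cite{Kuc93}. Thomas \cite{Tho73} did it for Schr\"odinger operators by letting the quasi-momentum tend to infinity in a complex direction. His method was extended to magnetic potentials \cite{Sob99}, to variable metrics in the plane \cite{Mor98}, and to simply connected planar waveguides \cite{SW02}. It requires resolvent bounds that are not available for general perturbations of the principal part in dimension three, and holes are perturbations of this kind. The closest results that we know are those of Friedlander \cite{Fri02,Fri03}, who treated scalar operators and waveguides in all dimensions under a reflection symmetry. On the negative side, Filonov \cite{Fil01} produced flat bands for non-Lipschitz coefficients by constructing a compactly supported eigenfunction. For periodic graphs all flat bands arise from compactly supported eigenfunctions, and it is natural to ask whether the same is true for differential operators \cite{Kuc16}. To our knowledge, absolute continuity for \eqref{eq:model} with a hole of general shape has not been established, for either the Laplacian or the Lam\'e system, even for almost every $\eta$.

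We prove it for every shape and for all but countably many $\eta$. We also show that, once $\eta$ is small, the first flat band (if there is one) lies above $c\eta^{-2}$. This is far above the energies described by homogenization. We do not prove that the exceptional set of sizes is empty, so the question for one prescribed size at all energies is not settled here.

After rescaling, the hole is fixed and the period $L=1/\eta$ is large. A flat band gives a Bloch solution for every complex quasi-momentum, as in \cite{Tho73}. We keep the exponential rate of this solution comparable to the wave number and send $L$ to infinity instead. For a suitable real part of the quasi-momentum, the periodic fundamental solution then converges to an exponentially growing one of Faddeev's type \cite{Fad65}. The limiting problem involves a single hole and is uniquely solvable outside a discrete set of energies. In the static case, the comparison of periodic and whole-space potentials for large periods was used for the Lam\'e system by Jing \cite{Jing21}.

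To reach all sizes and all energies, we observe that a non-isolated flat band persists along an analytic branch for all $L$. Following an eigenvalue branch into a singular limit is the strategy by which Hillairet and Judge \cite{HJ10} obtained generic simplicity for slit domains. The difficulty is that the branch need not be monotone, and it could run off to infinity or converge to an exceptional energy. We exclude both possibilities with a Rellich identity whose weight grows like a small power of the radius. As in \cite{DKV88,Jing21}, we replace the physical traction by a conormal derivative whose energy controls the full gradient.

Section \ref{sec:main} fixes the setting and states the results. Section \ref{sec:green} constructs the fundamental solutions, and section \ref{sec:dilute} applies them to large periods. Eigenvalue branches are studied in section \ref{sec:branch}, and absolute continuity is proved in section \ref{sec:ac}. The appendix contains three lemmas of a standard nature.

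\smallskip
\noindent{\bfseries Notations.} Fields take values in $\C^m$, and repeated indices are summed. The products $x\cdot y$ and $F:H=F_{ij}H_{ij}$ are bilinear, and $(\nabla u)_{\alpha j}=\partial_ju^\alpha$. We write $B_r$ for the open ball of radius $r$ about the origin, and $\check F(x)=(2\pi)^{-d}\int F(\xi)e^{i\xi\cdot x}d\xi$. The dual lattice is $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$, and $Y^*$ is one of its cells. The Voronoi cell of $L\Lambda$ is $Y_L$, so that $|Y_L||Y^*|=(2\pi L)^d$. It contains $B_{r_0L}$, where $2r_0$ is the length of a shortest nonzero vector of $\Lambda$.

%%%%%%%%
\section{Preliminaries and main results}\label{sec:main}

\subsection{The scatterer and the assumptions}
Let $\se(u)$ denote either $\nabla u$, with $m$ arbitrary, or $\frac12(\nabla u+\nabla u^t)$, with $m=d$. The medium is described by a density $\rho(x)$ and by a real symmetric linear map $A(x)$, which acts on $m\times d$ matrices in the first case and on symmetric matrices in the second. We assume the following.
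\begin{itemize}
\item[(A1)] $A$ and $\rho$ are measurable, bounded and uniformly positive. There is a compact set $K\subset B_1$ with connected complement, outside which $\rho=1$ and $A$ equals a constant $A^0$.
\item[(A2)] The hole $T\subset K$ is compact, possibly empty, and $\Omega=\R^d\setminus T$. Either
\begin{itemize}
\item[(D)] $\cD=H^1_0(\Omega)$, with no regularity imposed on $T$; or
\item[(M)] $\Omega$ is a connected Lipschitz domain, and $\cD$ consists of the fields in $H^1(\Omega)$ that vanish on a given measurable, possibly empty, part of $\partial\Omega$.
\end{itemize}
\item[(A3)] Either $d=3$; or $d\ge4$ and $P_0=-\dv(A^0\se(\cdot))$ is a scalar operator or an isotropic Lam\'e operator.
\end{itemize}
The inclusion $K\subset B_1$ only fixes the unit of length. The symbol $\sigma(\xi)$ of $P_0$ is a homogeneous quadratic polynomial, and it is symmetric and positive definite for real $\xi\ne0$. Set
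\[
\fa[u,v]=\int_\Omega A\se(u):\ol{\se(v)},\qquad \fm[u,v]=\int_\Omega\rho\,u\cdot\ol v,
\]
and write $\fa[u]=\fa[u,u]$. By Korn's inequality, $\fa$ is closed on $\cD$. It defines a self-adjoint operator $P\ge0$ in $L^2(\Omega,\rho)$. Let $\cN$ be the closed span of the eigenfunctions of $P$.

\begin{lemma}\label{lem:support}
Every element of $\cN$ vanishes outside $K$.
\end{lemma}
The proof is in the appendix. The space $\cN$ can be nontrivial, for instance for the coefficients of \cite{Fil01}.

\subsection{The periodic operator and its fibers}
Let $L_0$ be the infimum of all $L'$ such that the sets $K+L\gamma$, $\gamma\in\Lambda$, are pairwise disjoint for every $L\ge L'$. For $L>L_0$ we put a copy of the scatterer at each point of $L\Lambda$. This gives a periodic domain $\Omega_L$ and a periodic self-adjoint operator $P_L$, which is the direct integral over $k\in Y^*$ of operators $P_{L,k}$. The fiber $P_{L,k}$ is defined by the forms $\fa$ and $\fm$, now integrated over one cell, on the space $\cD_{L,k}$ of locally $H^1$ fields that satisfy the boundary condition on each hole and
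\begin{equation}\label{eq:bloch}
u(x+L\gamma)=e^{ik\cdot\gamma}u(x),\qquad\gamma\in\Lambda.
\end{equation}
Each fiber has compact resolvent.

Choose $\theta\in C_c^\infty(\R^d)$ equal to one near $K$, with $\sum_\gamma\theta(\cdot-L\gamma)=1$, and set $\Theta=\sum_\gamma\gamma\,\theta(\cdot-L\gamma)$. Then
\begin{equation}\label{eq:Theta}
\Theta(x+L\gamma)=\Theta(x)+\gamma,\qquad \Theta=\gamma\ \text{ near }K+L\gamma .
\end{equation}
The substitution $u=e^{ik\cdot\Theta}v$ turns the fibers into operators on periodic fields, with forms $\fa[e^{ik\cdot\Theta}v,e^{i\ol k\cdot\Theta}w]$. These forms are polynomial in $k$, and $k$ enters only the lower order terms. They define a holomorphic family of operators with compact resolvent for all $k\in\C^d$. We keep the notation $P_{L,k}$ for it; its eigenfunctions correspond to weak solutions satisfying \eqref{eq:bloch}.

By Lemma \ref{lem:support}, an eigenfunction of $P$ is an eigenfunction of every $P_L$ and, after extension by \eqref{eq:bloch}, of every $P_{L,k}$. Let $\cN_L=\bigoplus_\gamma\cN(\cdot-L\gamma)$, and let $P_L'$ be the part of $P_L$ in $\cN_L^\perp$. Its fibers $P'_{L,k}$ are the parts of $P_{L,k}$ orthogonal to $\cN$. They also form a holomorphic family, because $\Theta=0$ near $K$.

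\begin{lemma}\label{lem:floquet}
Let $Q$ be $P_L$ or $P_L'$, with fibers $Q_k$.
\begin{itemize}
\item[(1)] If $E$ is an eigenvalue of $Q$, then it is an eigenvalue of $Q_k$ for all $k\in\C^d$. If $E$ is an eigenvalue of $Q_k$ for all real $k$, then it is an eigenvalue of $Q$.
\item[(2)] If $Q$ has no eigenvalues, then its spectrum is purely absolutely continuous.
\end{itemize}
\end{lemma}
This is well known, see \cite{Kuc93}; the appendix recalls the argument.

\subsection{Main results}
The first theorem locates the possible flat bands for large periods.

\begin{theorem}\label{thm:dilute}
Assume (A1)--(A3). There is a set $\cZ\subset(0,\infty)$, with finitely many points in each bounded interval, that has the following property. For every compact $I\subset[0,\infty)\setminus\cZ$, the operator $P_L$ has no eigenvalue in $I$ for all sufficiently large $L$.
\end{theorem}

The second one covers all periods and all energies.

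\begin{theorem}\label{thm:ac}
Assume (A1)--(A3). The set
\[
\cF=\{(L,E):\ L>L_0,\ E\text{ is an eigenvalue of }P_L'\}
\]
has no accumulation point in $(L_0,\infty)\times\R$. Consequently, for all but countably many $L>L_0$, the point spectral subspace of $P_L$ is $\cN_L$, and the spectrum of $P_L$ on $\cN_L^\perp$ is purely absolutely continuous.
\end{theorem}

Thus there is a dichotomy. Either the scatterer supports a compactly supported eigenfunction, and then every $P_L$ has a flat band, or $P_L$ is purely absolutely continuous for all but countably many $L$. The two theorems together also show that $\cF\cap([L',\infty)\times I)$ is finite whenever $L'>L_0$ and $I\subset[0,\infty)\setminus\cZ$ is compact.

We now return to \eqref{eq:model}. Let $\eta_0=1/L_0$, computed with $K=T$. For convex $T$, this is the size at which the holes first touch.

\begin{corollary}\label{cor:holes}
Let $T\subset\R^3$ be compact with connected complement, and let $A^0$ be any positive conductivity or elasticity tensor. Impose in \eqref{eq:model} the clamped condition or, if $\R^3\setminus T$ is a Lipschitz domain, the free or a mixed condition. Then:
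\begin{itemize}
\item[(1)] the spectrum is purely absolutely continuous for all but countably many $\eta\in(0,\eta_0)$;
\item[(2)] there are $c,\eta_1>0$ such that, for every $\eta<\eta_1$, there is no eigenvalue in $[0,c\eta^{-2}]$.
\end{itemize}
The same holds if the holes are filled with another homogeneous material.
\end{corollary}

\begin{proof}
Dilation by $L=1/\eta$ transforms the operator into $\eta^{-2}P_L$, so it is enough to check that $\cN=\{0\}$. For holes this is Lemma \ref{lem:support} with $K=T$. For a homogeneous inclusion, an eigenfunction of $P$ vanishes outside $K$, and so does its gradient almost everywhere. It therefore solves the constant coefficient equation of the inclusion in all of $\R^3$. Its Fourier transform is then supported in a null set, so it is zero.
\end{proof}

%%%%%%%%
\section{Growing fundamental solutions and their periodic variants}\label{sec:green}

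\subsection{The whole space}
We first shift the symbol in a complex direction so that its inverse becomes integrable. This is the only place where the alternatives in (A3) are used.

\begin{lemma}\label{lem:L1}
There is $a\in\R^d$ such that $\sR(\xi)=(\sigma(\xi+ia)-1)^{-1}$ is defined off a compact null set and belongs to $L^1_{\rm loc}(\R^d)$.
\end{lemma}

\begin{proof}
Let $q$ be the product of the distinct irreducible factors of $\det(\sigma(\zeta)-1)$. We claim that $q(\sigma-1)^{-1}$ is a polynomial. For a real unit vector $\omega$, the spectral theorem shows that $t\mapsto(t^2\sigma(\omega)-1)^{-1}$ has only simple poles and vanishes at infinity. Its poles are zeros of $q(t\omega)$. Hence $q(\sigma-1)^{-1}$ is a polynomial of degree at most $\deg q$ on every real line through the origin. Since it is analytic at the origin, its Taylor series terminates, and the claim follows.

It remains to choose $a$ so that $1/q(\cdot+ia)$ is locally integrable. Let $M=\{q=0\}\subset\C^d$, and let $S\subset M$ be the set where $dq=0$. If $d=3$, then $S$ is an algebraic set of complex dimension at most one, because $q$ has no repeated factor. So $\Im S\subset\R^3$ is a null set. In the other cases of (A3), $M$ is a smooth quadric or a union of two disjoint smooth quadrics, and $S$ is empty.

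By Sard's theorem we can pick $a\notin\Im S$ that is a regular value of $\Im:M\setminus S\to\R^d$. At each point $\zeta=\xi+ia$ of $M$ we then have $\ker dq(\zeta)+\R^d=\C^d$. Therefore $\xi\mapsto q(\xi+ia)\in\R^2$ is a submersion at each of its zeros. The zero set is compact by ellipticity, and $1/|z|$ is locally integrable in $\R^2$. The lemma follows.
\end{proof}

Fix such an $a$. With a cut-off function we write $\sR=\sR_1+\sR_2$, where $\sR_1\in L^1$ has compact support and $\sR_2$ is a smooth symbol of order $-2$. Define
\[
G(x)=e^{-a\cdot x}\check\sR(x),\qquad G^\kappa(x)=\kappa^{d-2}G(\kappa x)\quad\text{for }\kappa>0 .
\]
Then $G^\kappa$ is a fundamental solution of $P_0-\kappa^2$. Let $G^0$ be the fundamental solution of $P_0$ that is homogeneous of degree $2-d$; its Fourier transform is $\sigma^{-1}$.

\begin{lemma}\label{lem:Gkappa}
The map $\kappa\mapsto G^\kappa\in C^2(\{1\le|x|\le9\})$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$.
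\end{lemma}

\begin{proof}
By ellipticity $G$ is real analytic away from the origin, which gives the second assertion. Since $d\ge3$, the difference $\sR-\sigma^{-1}$ is the sum of a compactly supported $L^1$ function and a symbol of order $-3$. Hence the derivatives of order $j$ of $\check\sR-G^0$ are $O(|x|^{3-d-j}|\log|x||)$ as $x\to0$. After rescaling, this gives $G^\kappa\to G^0$ as $\kappa\to0$.
\end{proof}

\subsection{Periodic fundamental solutions}
Let $\ell>0$. For almost every real $k$, the set $\Xi_{\ell,k}=\ell^{-1}(k+\Lambda^*)$ avoids the singularities of $\sR$. For such $k$ we define the distribution
\begin{equation}\label{eq:Gper}
G_{\ell,k}(x)=\frac{e^{-a\cdot x}}{|Y_\ell|}\sum_{\xi\in\Xi_{\ell,k}}\sR(\xi)e^{i\xi\cdot x}.
\end{equation}
We cannot compare it with $G$ for every $k$, because points of $\Xi_{\ell,k}$ may come close to the singularities. We can do so on average.

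\begin{lemma}\label{lem:Gper}
Fix $s>0$ and $\ell_0>0$, and let
\[
\omega(\ell)=\fint_{Y^*}\|G_{\ell,k}-G\|_{C^1(B_{\min(s,r_0\ell)})}\,dk .
\]
Then $\omega$ is bounded on $[\ell_0,\infty)$, and $\omega(\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The factor $e^{-a\cdot x}$ is harmless on $B_s$. For a function $F$, put
\[
\Delta_{\ell,k}[F](x)=\frac1{|Y_\ell|}\sum_{\xi\in\Xi_{\ell,k}}F(\xi)e^{i\xi\cdot x}-\check F(x).
\]
If $F$ is a smooth symbol, then Poisson's formula gives
\[
\Delta_{\ell,k}[F](x)=\sum_{\gamma\ne0}e^{-ik\cdot\gamma}\check F(x+\ell\gamma).
\]
Away from the origin, $\check F$ is smooth and decays rapidly with its derivatives. Moreover $|x+\ell\gamma|\ge\ell|\gamma|/2$ for $|x|\le r_0\ell$. So $\Delta_{\ell,k}[F]$ is $O(\ell^{-1})$ in $C^1(B_{r_0\ell})$, uniformly in $k$ and $\ell\ge\ell_0$.

If $F\in L^1$ is supported in a fixed ball, then
\[
\fint_{Y^*}\frac1{|Y_\ell|}\sum_{\xi\in\Xi_{\ell,k}}|F(\xi)|\,dk=(2\pi)^{-d}\|F\|_{L^1}.
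\]
Hence the average of $\|\Delta_{\ell,k}[F]\|_{C^1}$ is at most $C\|F\|_{L^1}$. We apply the first bound to $\sR_2+F_1$ and the second to $\sR_1-F_1$, where $F_1\in C_c^\infty$ is as close to $\sR_1$ in $L^1$ as we wish. Both assertions follow.
\end{proof}

%%%%%%%%
\section{Asymptotic analysis for large periods}\label{sec:dilute}

\subsection{The limiting problem}
Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and let
\[
f_u=[P_0,1-\chi]u .
\]
The commutator is a first order operator with coefficients supported in $\ol B_3\setminus B_2$. Let $X\subset H^1(\Omega\cap B_6)$ be the Hilbert space of restrictions of elements of $\cD$. Let $X_0$ be the space of elements of $\cD$ that vanish outside $B_6$, with antidual $X_0^*$, and let $U=B_6\setminus\ol B_4$. For $\kappa\ge0$ define
\[
\cA(\kappa):X\to X_0^*\times H^1(U),\qquad
\cA(\kappa)u=\Big(\fa[u,\cdot]-\kappa^2\fm[u,\cdot],\ (u-G^\kappa*f_u)|_U\Big).
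\]
Only the values of $G^\kappa$ on $\{1\le|x|\le9\}$ enter. By Lemma \ref{lem:Gkappa}, $\cA$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$ in the operator norm.

\begin{proposition}\label{prop:A}
The set $\cZ=\{\kappa^2:\cA(\kappa)\text{ is not injective}\}$ does not contain $0$ and has finitely many points in each bounded interval. If $\kappa^2\notin\cZ$, then $\|u\|_X\le C\|\cA(\kappa)u\|$ for all $u\in X$.
\end{proposition}

\begin{proof}
For a real cut-off function $\psi$ that is constant near $K$, expanding both sides gives
\begin{equation}\label{eq:cacc}
\fa[\psi u]\le\Re\fa[u,\psi^2u]+C\int|\nabla\psi|^2|u|^2 .
\end{equation}

\emph{Step 1: an a priori estimate.} Take $\psi\in C_c^\infty(B_6)$ with $\psi=1$ on $B_5$. By \eqref{eq:cacc} and Korn's inequality, $\|\psi u\|_{H^1}$ is controlled by $\|u\|_{L^2}$ and the first component of $\cA(\kappa)u$. Moving the derivative in $f_u$ onto $G^\kappa$ gives $\|G^\kappa*f_u\|_{H^1(U)}\le C\|u\|_{L^2}$. So $\|u\|_{H^1(U)}$ is controlled by $\|u\|_{L^2}$ and the second component. Altogether,
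\[
\|u\|_X\le C\big(\|\cA(\kappa)u\|+\|u\|_{L^2(\Omega\cap B_6)}\big).
\]
The embedding of $X$ in $L^2$ is compact. Hence $\cA(\kappa)$ has closed range and finite dimensional kernel, and it is bounded below whenever it is injective. The self-adjoint operator $\cA(\kappa)^*\cA(\kappa)$ is then Fredholm, with the same kernel.

\emph{Step 2: the static problem.} Suppose $\cA(0)u=0$, and extend $u$ by $G^0*f_u$ outside $B_4$. We obtain a weak solution of the static equation in all of $\Omega$, which satisfies the boundary conditions and is $O(|x|^{2-d})$. Apply \eqref{eq:cacc} with a standard cut-off $\psi_s$ between $B_s$ and $B_{2s}$. This gives $\fa[\psi_su]\le Cs^{2-d}$, so $\se(u)=0$. In case (D) we extend $u$ by zero, and in case (M) the domain is connected. In both cases $u$ is a single constant or rigid motion, and it vanishes because it decays.

By continuity, $\cA(\kappa)$ is injective for small $\kappa$. The analytic Fredholm theorem, applied to $\cA^*\cA$ on $(0,\infty)$, completes the proof.
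\end{proof}

\subsection{Proof of Theorem \ref{thm:dilute}}
Let $\cZ$ be as in Proposition \ref{prop:A}. If the theorem fails, there are $L_n\to\infty$ and eigenvalues $\kappa_n^2$ of $P_{L_n}$ such that $\kappa_n\to\kappa\ge0$ and $\kappa^2\notin\cZ$. By Lemma \ref{lem:floquet}, $\kappa_n^2$ is an eigenvalue of every fiber. Using one fixed real $k\notin\Lambda^*$ in Lemma \ref{lem:korn}, we find that
\[
\ell_n:=\kappa_nL_n\ge\ell_0>0 .
\]
We may assume $r_0L_n\ge9$. Apply Lemma \ref{lem:Gper} with $s=9\sup\kappa_n$, and choose a real $k_n$ for which $G_{\ell_n,k_n}$ is defined and
\[
\|G_{\ell_n,k_n}-G\|_{C^1(B_{9\kappa_n})}\le\omega(\ell_n).
\]
Set $G_n(x)=\kappa_n^{d-2}G_{\ell_n,k_n}(\kappa_nx)$. Then
\begin{equation}\label{eq:Gn}
\|G_n-G^{\kappa_n}\|_{C^1(B_9)}\le C\kappa_n^{d-2}\omega(\ell_n)\to0 .
\end{equation}
Indeed, if $\kappa>0$ then $\ell_n\to\infty$, and if $\kappa=0$ we use that $\omega$ is bounded.

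Let $u_n\neq0$ be a Bloch solution with energy $\kappa_n^2$ and complex quasi-momentum $k_n+i\ell_na$. Let $v_n=(1-\sum_\gamma\chi(\cdot-L_n\gamma))u_n$. This field is smooth in $\R^d$, and it solves $(P_0-\kappa_n^2)v_n=f_{u_n}$ in $Y_{L_n}$. Moreover, $e^{\kappa_na\cdot x}v_n$ satisfies \eqref{eq:bloch} with the real quasi-momentum $k_n$. Expanding it in a Fourier series and comparing with \eqref{eq:Gper}, we get
\begin{equation}\label{eq:rep}
v_n=G_n*f_{u_n}.
\end{equation}
In particular $u_n$ does not vanish identically in $\Omega\cap B_6$, and we normalize it by $\|u_n\|_X=1$. Since $u_n=v_n$ in $U$, formula \eqref{eq:rep} gives
\[
\cA(\kappa_n)u_n=\big(0,\ (G_n-G^{\kappa_n})*f_{u_n}\big).
\]
This tends to zero by \eqref{eq:Gn}. By the continuity of $\cA$, also $\cA(\kappa)u_n\to0$, which contradicts Proposition \ref{prop:A}. \qed

%%%%%%%%
\section{A Rellich identity for eigenvalue branches}\label{sec:branch}

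Throughout this section $k$ is real and fixed. By a \emph{branch} we mean a real analytic function $E$ on $(L_0,\infty)$ such that $E(L)$ is an eigenvalue of $P'_{L,k}$ for every $L$.

\subsection{Analytic dependence on the period}
We use Rellich's theorem in the following form \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}. For a self-adjoint holomorphic family of type (B) with compact resolvent, defined near a real interval, the eigenvalues and an orthonormal basis of eigenvectors can be chosen real analytic on that interval.

\begin{lemma}\label{lem:branch}
Near any point $(L_*,E_*)\in(L_0,\infty)\times\R$, the set of pairs $(L,E)$ with $E$ in the spectrum of $P'_{L,k}$ is a union of finitely many graphs of branches.
\end{lemma}

\begin{proof}
Fix $L>L_0$, and let $V=L\Theta$ with $\Theta$ as in \eqref{eq:Theta}. For small real $t$, the map $\Phi_t(x)=x+tV(x)$ is a diffeomorphism of $\R^d$ that translates a neighborhood of each copy of $K$. It carries the structure of period $L$ to that of period $(1+t)L$, and it preserves \eqref{eq:bloch}. Let $J_t=\det\nabla\Phi_t$.

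The unitary map $u\mapsto J_t^{1/2}u\circ\Phi_t$ is the identity near $K$, so it preserves $\cN$ and $\cN^\perp$. It transforms the form of $P_{(1+t)L,k}$ into a form on $\cD_{L,k}$ whose coefficients are holomorphic in $t$, with values in $L^\infty$. Thus $P'_{L,k}$ is locally unitarily equivalent to a self-adjoint holomorphic family of type (B) with compact resolvent. Rellich's theorem gives analytic eigenvalues on a neighborhood of each $L$. Near a given point, only the finitely many that pass through it occur.

It remains to extend them. Suppose an analytic function is an eigenvalue at every point of an interval that overlaps one of these neighborhoods. It agrees with one of the countably many local eigenvalues on an uncountable set, and hence on the whole overlap. Every compact subinterval of $(L_0,\infty)$ is covered by finitely many such neighborhoods. So each local eigenvalue continues to a branch.
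\end{proof}

\subsection{The derivative of a branch}
In elasticity, the energy density controls only the strain. We modify it by a null Lagrangian, which amounts to changing the conormal derivative. Let
\[
N(F)=|\tr F|^2-\tr(F\ol F),\qquad\text{so that}\qquad N(\nabla u)=\partial_i\big(u^i\partial_j\ol u^j-u^j\partial_j\ol u^i\big).
\]
If $F^s$ and $F^a$ are the symmetric and antisymmetric parts of $F$, then $N(F)=|\tr F|^2-|F^s|^2+|F^a|^2$. For a small $\epsilon>0$, the form
\[
\widetilde AF:\ol F:=A^0F^s:\ol{F^s}+\epsilon N(F)
\]
is therefore positive definite on all matrices. When $\se(u)=\nabla u$ we simply take $\widetilde A=A^0$. In both cases $P_0=-\dv(\widetilde A\nabla\cdot)$.

For a solution of $P_0u=Eu$, put $W=\widetilde A\nabla u:\nabla\ol u$ and
\[
\cT_{ij}=2\Re\big[\partial_i\ol u^\alpha(\widetilde A\nabla u)_{\alpha j}\big]-\delta_{ij}\big(W-E|u|^2\big).
\]
A direct computation shows that $\partial_j\cT_{ij}=0$.

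\begin{lemma}\label{lem:rellich}
Let $E$ be a branch and let $r_0L\ge9$. There is an eigenfunction $u$ of $P'_{L,k}$, with eigenvalue $E(L)$ and $\fm[u]=1$, such that
\begin{equation}\label{eq:rellich}
-LE'(L)=\int_{Y_L}\cT_{ij}\,\partial_jV_i
\end{equation}
for every Lipschitz field $V$ that vanishes near $K$ and satisfies $V(x+L\gamma)=V(x)+L\gamma$.
\end{lemma}

\begin{proof}
First let $V=L\Theta$. Let $\fa_t$ and $\fm_t$ be the forms of period $(1+t)L$, pulled back by $\Phi_t$. By the proof of Lemma \ref{lem:branch}, there are normalized eigenfunctions $u_t$ of $(\fa_t,\fm_t)$, with eigenvalue $E((1+t)L)$, that depend continuously on $t$ in $L^2$. They are bounded in $H^1$, so $u_t\to u:=u_0$ weakly in $H^1$. Subtract the identities
\[
\fa_t[u_t,u]=E((1+t)L)\,\fm_t[u_t,u],\qquad \fa_0[u_t,u]=E(L)\,\fm_0[u_t,u],
\]
divide by $t$, and let $t\to0$. We obtain
\[
LE'(L)=\frac{d}{dt}\big(\fa_t[u]-E(L)\fm_t[u]\big)\Big|_{t=0}.
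\]

Let $O$ be a periodic neighborhood of the copies of $K$ on which $V$ is locally constant. Let $\psi$ be a smooth periodic function that vanishes near these copies, with $1-\psi$ supported in $O$. Integrating $\psi N$ by parts, we write $\fa$ as $\int\psi W$ plus an integral over $O$. The integrals over $O$ are not affected by $\Phi_t$. Elsewhere, the pull-back replaces $\nabla u$ by $\nabla u\,(I+t\nabla V)^{-1}$ and $dx$ by $J_t\,dx$. Differentiating at $t=0$ gives \eqref{eq:rellich}.

Two admissible fields differ by a periodic Lipschitz field that vanishes near the copies of $K$. Outside these copies, $\cT$ is smooth, periodic and divergence free. So the right hand side of \eqref{eq:rellich} does not depend on $V$.
\end{proof}

\subsection{Behavior of a branch for large periods}
We need to know that the eigenfunctions of $P'_{L,k}$ do not concentrate near the scatterer.

\begin{lemma}\label{lem:local}
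Let $L_n\to\infty$, and let $u_n$ be normalized eigenfunctions of $P'_{L_n,k}$ with bounded eigenvalues $E_n$. Then $u_n\to0$ in $L^2(\Omega\cap B_R)$ for every $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:korn}, $u_n$ is bounded in $H^1(\Omega\cap Y_{L_n})$. Every subsequence has a further subsequence along which $E_n\to E$ and $u_n\to u$, weakly in $H^1$ and strongly in $L^2$ on bounded sets. By lower semicontinuity $u\in\cD$. It satisfies $\fa[u,v]=E\fm[u,v]$ for all compactly supported $v\in\cD$, and these are dense in $\cD$. So $u\in\cN$. On the other hand, each $u_n$ is orthogonal to $\cN$, whose elements are supported in $K$. Hence $u$ is orthogonal to $\cN$, and $u=0$.
\end{proof}

\begin{proposition}\label{prop:decay}
Every branch satisfies $\liminf_{L\to\infty}E(L)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a differential inequality.} Let $r_0L\ge9$, let $4\le R\le r_0L$, and let $u$ be given by Lemma \ref{lem:rellich}. Write $r=|x|$. For $\beta\in(0,1]$ to be chosen, define
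\[
\phi(r)=\delta\big((r/2)^\beta-1\big)\quad\text{for }2\le r\le R,\qquad \delta=\big((R/2)^\beta-1\big)^{-1},
\]
and let $\phi=0$ for $r\le2$ and $\phi=1$ for $r\ge R$. On $(2,R)$ we have
\begin{equation}\label{eq:phi}
r\phi'=\beta(\phi+\delta),\qquad r^{-1}\phi'\le\beta\delta .
\end{equation}
The field $V=\phi(r)x$ equals $x$ near $\partial Y_L$, so it extends to an admissible field in \eqref{eq:rellich}. Its gradient is $\phi I+r^{-1}\phi'\,x\otimes x$.

Put $w=W+E|u|^2$. Since $\widetilde A$ is positive definite, $|\cT|\le Cw$. Also
\[
\tr\cT=w-(d-1)\big(W-E|u|^2\big).
\]
Testing the equation with $\phi\ol u$ gives
\[
\Big|\int_{Y_L}\phi\,\big(W-E|u|^2\big)\Big|\le C\int_{Y_L}\phi'|\nabla u||u|\le C\int_{Y_L}r\phi'\big(W+r^{-2}|u|^2\big).
\]
It follows from \eqref{eq:rellich} that
\[
-LE'\ge\int_{Y_L}\phi\,w-C_1\int_{B_R\setminus B_2}r\phi'\big(w+r^{-2}|u|^2\big),
\]
where $C_1$ depends only on $d$ and $\widetilde A$. Fix $\beta=\min(1,1/(2C_1))$ and use \eqref{eq:phi}. The term containing $\beta\phi w$ is absorbed by the first integral. For the others, note that $\int_{Y_L\setminus B_2}w\le CE$ by Lemma \ref{lem:korn}, that $\int_{Y_L\setminus B_2}|u|^2\le1$, and that $\delta\le CR^{-\beta}$. We arrive at
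\begin{equation}\label{eq:ode}
-LE'(L)\ \ge\ \frac{E}{2}\int_{Y_L\setminus B_R}|u|^2-C_2R^{-\beta}(1+E),\qquad4\le R\le r_0L .
\end{equation}
Here $C_2$ is independent of $L$ and $R$, and the same $u$ serves for all $R$.

\emph{Step 2: the branch is bounded.} Taking $R=r_0L$ in \eqref{eq:ode} gives
\[
\frac{d}{dL}\log(1+E)\le CL^{-1-\beta}.
\]
The right hand side is integrable at infinity, so $E(L)\le E_{\max}$ for all large $L$.

\emph{Step 3: the branch cannot stay away from zero.} Suppose that $E(L)\ge c>0$ for all large $L$. Fix $R$ such that $C_2R^{-\beta}(1+E_{\max})\le c/8$. By Lemma \ref{lem:local}, $\int_{Y_L\setminus B_R}|u|^2\ge\frac12$ for all large $L$. Then \eqref{eq:ode} gives $-LE'(L)\ge c/8$. Hence $E(L)\to-\infty$, which is impossible.
\end{proof}

%%%%%%%%
\section{Proof of absolute continuity}\label{sec:ac}

We now prove Theorem \ref{thm:ac}. Suppose that distinct points $(L_n,E_n)\in\cF$ converge to $(L_*,E_*)$ with $L_*>L_0$. By Lemma \ref{lem:floquet}, $E_n$ is an eigenvalue of $P'_{L_n,k}$ for every real $k$. Since $P'_{L_*,0}$ has discrete spectrum, $L_n=L_*$ for only finitely many $n$, and we discard these.

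By Lemma \ref{lem:branch} with $k=0$, there is a branch $E$ whose graph contains infinitely many of the points. After passing to a subsequence, $E_n=E(L_n)$ for all $n$. Now let $k$ be any real quasi-momentum. By the same lemma, some branch for this $k$ also contains infinitely many of the points. By the identity theorem, it coincides with $E$ on $(L_0,\infty)$.

Thus $E(L)$ is an eigenvalue of $P'_{L,k}$ for all $L>L_0$ and all real $k$. By Lemma \ref{lem:floquet}, it is an eigenvalue of $P_L$ for all $L>L_0$. Choose $c>0$ with $[0,c]\cap\cZ=\emptyset$. Theorem \ref{thm:dilute} gives $E(L)>c$ for all large $L$, and this contradicts Proposition \ref{prop:decay}.

So $\cF$ has no accumulation point in $(L_0,\infty)\times\R$, and in particular it is countable. If $L$ lies outside its projection to the first coordinate, then $P_L'$ has no eigenvalues. By Lemma \ref{lem:floquet}, its spectrum is purely absolutely continuous. \qed

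%%%%%%%%
\appendix
\section{Some auxiliary lemmas}

The first lemma is the usual extension argument for perforated domains; compare \cite[Chapter I]{OSY}.

\begin{lemma}\label{lem:korn}
There is a constant $C$ such that, for $r_0L\ge9$, real $k$ and $u\in\cD_{L,k}$,
\[
\int_{\Omega\cap Y_L}|\nabla u|^2\le C\fa[u],\qquad \dist(k,\Lambda^*)^2\,\fm[u]\le CL^2\fa[u].
\]
\end{lemma}

\begin{proof}
We extend $u$ into the holes to an $H^1$ field $\tilde u$ that satisfies \eqref{eq:bloch} and $\|\se(\tilde u)\|^2_{L^2(Y_L)}\le C\fa[u]$. In case (D) we extend by zero. In case (M), $B_2\setminus T$ is a connected Lipschitz domain. Let $\pi$ be the $L^2(B_2\setminus T)$ projection of $u$ onto the kernel of $\se$, which consists of constants or of rigid motions. Extend $u-\pi$ to $B_2$ by a bounded extension operator, and add $\pi$ back. The bound then follows from the Korn--Poincar\'e inequality in $B_2\setminus T$.

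The frequencies of $\tilde u$ lie in $L^{-1}(k+\Lambda^*)$. Parseval's identity on $Y_L$ gives
\[
L^{-2}\dist(k,\Lambda^*)^2\|\tilde u\|^2\le\|\nabla\tilde u\|^2\le2\|\se(\tilde u)\|^2 ,
\]
and both estimates follow.
\end{proof}

Lemma \ref{lem:support} is a theorem of Rellich type; see \cite{Hor73} for general results of this kind. In our setting there is a short proof.

\begin{proof}[Proof of Lemma \ref{lem:support}]
Let $Pu=Eu$. If $E=0$, then $\se(u)=0$ and $u\in L^2$, so $u=0$. Let $E>0$, and put $v=(1-\chi)u\in L^2(\R^d)$. Then $(P_0-E)v=f_u$, which is smooth and supported in $\ol B_3$.

For almost every unit vector $\omega$, the function $t\mapsto\hat v(t\omega)$ is locally square integrable on $\R\setminus\{0\}$. It agrees almost everywhere with the meromorphic function
\[
h_\omega(t)=\big(t^2\sigma(\omega)-E\big)^{-1}\hat f_u(t\omega).
\]
All possible poles of $h_\omega$ are real and nonzero, so they are removable. Hence $h_\omega$ is entire, and $|h_\omega(t)|\le Ce^{3|t|}$ for large $|t|$, uniformly in $\omega$.

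Let $\sum_np_n$ be the expansion of $(\sigma-E)^{-1}\hat f_u$ at the origin into homogeneous polynomials. Cauchy's estimate on the circle $|t|=n$ gives $|p_n|\le C(e^3/n)^n$ on the real unit sphere, for large $n$. For real $\xi$ and $\xi'$, the number $2^{-n}p_n(\xi+i\xi')$ is a Fourier coefficient of $\vartheta\mapsto p_n(\xi\cos\vartheta+\xi'\sin\vartheta)$. Therefore $|p_n(\zeta)|\le C(2e^3|\zeta|/n)^n$ on $\C^d$.

Thus $\hat v$ extends to an entire function of exponential type, and $v$ has compact support by the Paley--Wiener theorem. Since $u$ is real analytic in the connected set $\R^d\setminus K$, it vanishes there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floquet}]
Using a Riesz projection, we see that near any point $(k_0,E_0)$ the eigenvalues of $Q_k$ are the roots of a monic polynomial $D(k,\cdot)$ whose coefficients are holomorphic in $k$.

(1) The number $E$ is an eigenvalue of $Q$ if and only if it is an eigenvalue of $Q_k$ for a set of real $k$ of positive measure. The set of $k\in\C^d$ for which $E$ is an eigenvalue of $Q_k$ is locally the zero set of a holomorphic function. If its real part has positive measure, it has an interior point. Its interior is closed by the identity theorem, so it is all of $\C^d$.

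(2) Work in a small real ball, and let $j$ be the largest number of distinct roots of $D(k,\cdot)$ there. The $j$-th subdiscriminant of $D$ is analytic and not identically zero. Off its zero set, which is a null set, the roots are locally analytic in $k$. If $Q$ has no eigenvalues, none of these functions is constant, so their gradients are nonzero almost everywhere. Hence, for each null set $Z\subset\R$, the set of $k$ for which $Q_k$ has an eigenvalue in $Z$ is a null set. The spectral projection of $Q$ on $Z$ is therefore zero.
\end{proof}

\end{document}
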